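\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{physics}

\begin{document}

\title{Genuine multipartite entanglement and squeezing of the optical field modes in high harmonic generation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Approximate theories predict that the light from high harmonic generation is entangled, and this entanglement has been conjectured to be genuinely multipartite. In this Letter, we prove the conjecture under explicit conditions, without a Markov or strong field approximation. If the ground state is not depleted, energy conservation alone makes the driving field and all emitted harmonics genuinely multipartite entangled, at any intensity and coupling. With arbitrary depletion, the same holds for the state conditioned on the ground state unless a specific nonlinear susceptibility vanishes, and the energy squeezing obeys an exact identity. We then remove the conditioning. For a thin target of independent atoms, we derive a single-atom criterion for genuine multipartite entanglement that is uniform in the number of atoms and unaffected by optical loss. We prove that it can be met for any number of harmonics, both in the low-frequency and in the multiphoton regime.
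\end{abstract}

\maketitle

\emph{Introduction.} --
High harmonic generation (HHG) is the source of attosecond pulses \cite{krausz,lewenstein94}, and it is now also studied as a source of quantum light \cite{gorlach,colloquium,theidel}. When the dipole moment is replaced by its mean value, the field is left in a product of coherent states \cite{lewenstein21}. Stammer \emph{et al.} \cite{source} included the dipole moment correlations that accompany ground state depletion, and obtained squeezing and two-mode entanglement. Their derivation conditions on the ground state, makes strong field and Markov-type approximations, and drops a commutator. They conjectured that the state is genuinely multipartite entangled (GME), and left its detection open.

Entanglement between the modes has since been predicted for resonant media \cite{yi}, for squeezed driving fields \cite{rivera}, and after projection on a fixed total energy \cite{stammerE}. Lange \emph{et al.} \cite{lange} computed single-mode squeezing without conditioning, by an expansion in the amplitude radiated by the whole ensemble. Closest to our work, Gombk\"ot\H{o} \emph{et al.} \cite{gombkoto} found pairwise entanglement and a W-like state in a lossless effective model. Their solution is perturbative, and they set the multipartite question aside. A scheme to certify GME of three modes has also been proposed \cite{stammerC}. To our knowledge, it has not been proven that HHG driven by a coherent state produces GME.

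Here, we give such a proof for any number of modes. We first use only energy conservation, which gives exact results at any coupling. We then turn to the Hamiltonian of Ref.~\cite{source}, and treat both the conditioned state and the mixed state obtained when the atoms are not measured. The entanglement turns out not to need depletion. It comes from a part of the dipole correlations that is lost when their time ordering is ignored.

Throughout, a cut is a division of the modes into two nonempty groups. A state is biseparable if it is a mixture of states that are each separable across some cut, and it is GME otherwise. A pure state is GME if it factorizes across no cut.

\emph{Quantum optical HHG without ground state depletion.} --
Consider $M$ modes of frequencies $q\omega$, namely the fundamental $q=1$ and $M-1$ harmonics. The field energy in units of $\omega$ is
\begin{align}
\mathcal{E}=\sum_q q\,n_q,\qquad n_q=a_q^\dagger a_q .
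\end{align}
The medium is any system with a unique ground state $\ket{g}$ of zero energy, in which it starts. The fundamental starts in the coherent state $\ket{\alpha}$ with $I=\abs{\alpha}^2>0$, and the harmonics in the vacuum. We assume that the interaction is a unitary $U$ that conserves the sum of the energies of field and medium, as in a scattering process.

The operator $K=\bra{g}U\ket{g}$ is then a contraction that commutes with $\mathcal{E}$. The conditioned field state is $\ket{\Phi}=K\ket{\alpha}$, and $P(I)=\braket{\Phi}$ is the survival probability of the ground state. The energy distribution of the normalized state is
\begin{align}
\label{eq:dist}
\Pr(\mathcal{E}=n)=\frac{e^{-I}}{P(I)}\frac{I^n}{n!}\,\norm{K\ket{n}}^2 ,
\end{align}
where $\ket{n}$ has $n$ photons in the fundamental and none elsewhere.

Suppose first that there is no depletion, $P(I)=1$. Since $\norm{K\ket{n}}\le 1$, all these norms equal one, and $\mathcal{E}$ is Poisson distributed. Suppose that $\ket{\Phi}$ factorizes across a cut $A|B$, with the fundamental in $A$. The energies $\mathcal{E}_A$ and $\mathcal{E}_B$ of the two sides are then independent random variables.

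Raikov's theorem states that if a sum of two independent random variables is Poisson distributed, then each is a shifted Poisson variable, possibly of zero variance \cite{raikov}. Both energies are nonnegative and vanish with nonzero probability, so the shifts are zero. But $B$ contains only modes with $q\ge2$, so $\mathcal{E}_B$ never equals one. A Poisson variable that never equals one is identically zero. Hence $B$ is in the vacuum, and we have shown the following.

\textbf{Result 1.} \emph{Without depletion, the fundamental and all harmonics with $\expval{n_q}>0$ are in a GME state.}

No assumption on the intensity, the coupling or the nature of the medium has been made. In particular, a product of coherent states with a nonzero harmonic is never the exact output. Section~A of the Supplementary Material proves the same result for pulses with a continuous, band-limited spectrum.

Result 1 also settles the multipartite question for the model of Ref.~\cite{gombkoto},
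\begin{align}
H=\omega\mathcal{E}+\sum_{q\ge2}\xi_q\,(a_1^q a_q^\dagger+\text{h.c.}),\qquad \xi_q\neq0 .
\end{align}
The amplitude for converting $\ket{q}$ into one photon of order $q$ is an entire function of time, with nonzero slope at $t=0$. All harmonics are therefore populated, and the state is GME, at all times outside a discrete set.

\emph{Including ground state depletion.} --
We now allow any $P(I)$. We assume only that a single driving photon is not absorbed, as for an atomic gas in an infrared field. We fix the phase of $U$ such that $U\ket{g,0}=\ket{g,0}$.

Let $\Phi_0,\Phi_1,\Phi_q,\Phi_{1q}$ be the amplitudes of $\ket{\Phi}$ for no photon, one photon in mode $1$, one in mode $q$, and one in each, with all other modes empty. If the state factorizes across any cut that separates $1$ from $q$, then
\begin{align}
\label{eq:minor}
\mathcal{M}_q\equiv\Phi_0\Phi_{1q}-\Phi_1\Phi_q=0 .
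\end{align}
By energy conservation, the four amplitudes are $e^{-I/2}$ times $1$, $\alpha G_1$, $\alpha^qG_q$ and $\alpha^{q+1}G_{1q}$. The coefficients $G$ do not depend on $\alpha$, and $\abs{G_1}=1$.

The same coefficients appear in the ordinary, unconditioned harmonic amplitude. With $\ket{\Psi_n}=U\ket{g,n}$ we have
\begin{align}
\expval{a_q}&=e^{-I}\alpha^q\sum_n I^n\frac{\bra{\Psi_n}a_q\ket{\Psi_{n+q}}}{\sqrt{n!\,(n+q)!}}\nonumber\\
&=\alpha^q\left[G_q+c_qI+O(I^2)\right].
\end{align}
Since $\ket{\Psi_0}=\ket{g,0}$ and $\ket{\Psi_1}=G_1\ket{g,1}$, we find $c_q=G_1^*G_{1q}-G_q$. This is the susceptibility of order $q+2$ of the target. It gives the first correction, in modulus or phase, to the perturbative law $\expval{a_q}\propto\alpha^q$. Comparing with \eqref{eq:minor}, we obtain for every $\alpha$
\begin{align}
\mathcal{M}_q=e^{-I}\alpha^{q+1}G_1\,c_q .
\end{align}
Every cut separates the fundamental from some harmonic, which gives the next statement.

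\textbf{Result 2.} \emph{If $c_q\neq0$ for each harmonic, the conditioned state is GME at every intensity $I>0$, however strong the depletion.}

The squeezing follows from the same distribution. Equation~\eqref{eq:dist} is an exponential family in $\ln I$ with normalization $Z=e^IP$. Therefore $\expval{\mathcal{E}}=I\partial_I\ln Z$ and $\operatorname{Var}\mathcal{E}=(I\partial_I)^2\ln Z$, so that $\operatorname{Var}\mathcal{E}-\expval{\mathcal{E}}=I^2\partial_I^2\ln P$. The shot noise of an energy measurement is $\sum_qq^2\expval{n_q}$, and no mixture of coherent states has a smaller variance. Subtracting it gives an exact identity.

\textbf{Result 3.} \emph{The conditioned state satisfies}
\begin{align}
\label{eq:squeezing}
\operatorname{Var}\mathcal{E}-\sum_qq^2\expval{n_q}=I^2\partial_I^2\ln P-\sum_qq(q-1)\expval{n_q}.
\end{align}

The last term squeezes the energy as soon as a harmonic is emitted. For $P=1$, the variance relative to shot noise is $1/\sum_qq\eta_q$, where $\eta_q=q\expval{n_q}/I$ is the energy fraction in mode $q$. Squeezing and entanglement by conversion alone are familiar from second harmonic generation \cite{likumar,grosse}.

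The first term on the right of \eqref{eq:squeezing} is the contribution of depletion. For an ionization law $\ln P\propto-I^\kappa$ with $\kappa>1$, it equals $\kappa(\kappa-1)\ln P$. It lowers the noise by a fraction $s$ of $I$ only when $P=\exp[-sI/\kappa(\kappa-1)]$. For a bright pulse, such an event is never observed. It is therefore important to treat the unconditioned state, for which we need a microscopic model.

\emph{Including time-ordered dipole moment correlations.} --
We take the Hamiltonian of Ref.~\cite{source} for $N$ independent atoms and a finite set of modes,
\begin{align}
\label{eq:H}
H_I(t)&=-g\sum_{j=1}^Nd_j(t)\,e(t),\\
e(t)&=\sum_q\left[u_q(t)a_q^\dagger+u_q^*(t)a_q\right].\nonumber
\end{align}
Here $u_q=-i\sqrt{q}\,f(t)e^{iq\omega t}$, and the envelope $f$ is real, bounded and integrable. The driving field has been displaced to the vacuum. It enters through $d(t)=U_{sc}^\dagger d\,U_{sc}$, where $U_{sc}$ is generated by $H_A-dE_{cl}(t)$ with
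\begin{align}
E_{cl}=Fu_1^*+F^*u_1,\qquad F=g\alpha .
\end{align}
We take $d$ to be bounded, as in any calculation in a finite box or basis. Exact energy conservation is no longer assumed.

With $\delta d=d(t)-\expval{d(t)}$ and averages taken in $\ket{g}$, we define the single-atom quantities
\begin{align}
\mathcal{D}_q&=\int dt\,u_q(t)\,\delta d(t),\qquad S_q=\expval{\mathcal{D}_q^\dagger\mathcal{D}_q},\\
T_q&=\iint dt\,dt'\,u_q(t)u_1(t')\expval{\mathcal{T}\,\delta d(t)\,\delta d(t')}.
\end{align}
The incoherent emission into mode $q$ is given by $S_q$. The amplitude for emitting a correlated pair into modes $1$ and $q$ is given by $T_q$.

The time-ordered product equals $\delta d(t')\delta d(t)+\theta(t-t')[d(t),d(t')]$. By the Kubo formula, the commutator is the response to a change of the driving field, so that
\begin{align}
\label{eq:kubo}
T_q=\expval{\mathcal{D}_1\mathcal{D}_q}-i\frac{\partial}{\partial F^*}\int dt\,u_q(t)\expval{d(t)} .
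\end{align}
Ref.~\cite{source} has $\frac12\expval{\{\mathcal{D}_1,\mathcal{D}_q\}}$ in place of $T_q$, and this vanishes when $S_1=S_q=0$. The last term of \eqref{eq:kubo} need not vanish. It is nonzero whenever the semi-classical harmonic amplitude depends on $F^*$, for instance through the saturation of the yield or the intensity-dependent dipole phase.

We first consider the exact conditioned state of Ref.~\cite{source}, $\bra{g}^{\otimes N}\mathcal{T}e^{-i\int H_Idt}\ket{g}^{\otimes N}\ket{0}$, at fixed $F$. Its $n$th Dyson term is bounded by $(CN\abs{g})^n/\sqrt{n!}$ for some constant $C$, so its amplitudes are entire in $g$. With $\bar d_q=\int u_q\expval{d}dt$, their leading terms are $\Phi_0=1$, $\Phi_q=igN\bar d_q$ and $\Phi_{1q}=-g^2(N^2\bar d_1\bar d_q+NT_q)$. Thus
\begin{align}
\mathcal{M}_q=-Ng^2T_q+O(g^4).
\end{align}
An entire function that is not identically zero has only isolated zeros.

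\textbf{Result 4.} \emph{If $T_q\ne0$ for each harmonic, the exact conditioned state of \eqref{eq:H} is GME for every $N$ and all $g$ outside a discrete set.}

\emph{Entanglement in HHG without conditioning.} --
When the atoms are traced out, the field is mixed, and entanglement across every cut no longer implies GME. We therefore construct a witness. It combines the Hillery-Zubairy inequality \cite{hz} with a counting of cuts, in the spirit of Refs.~\cite{teh,leskovjanova}. For $b_q=a_q-\beta_q$ with arbitrary constants $\beta_q$, let
\begin{align}
\nu_q&=\expval{b_q^\dagger b_q},\qquad m_q=\expval{b_1b_q},\nonumber\\
\sigma_q^2&=\expval{b_1^\dagger b_q^\dagger b_1b_q}-\abs{m_q}^2 .
\end{align}

Let a state of the fundamental and $M-1$ harmonics be biseparable. We assign to each cut one harmonic that it separates from the fundamental. Some harmonic $q$ then collects a weight $w\ge1/(M-1)$ of the mixture. This means that $\rho=w\rho'+(1-w)\rho''$, with modes $1$ and $q$ separable in $\rho'$.

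Primes denote averages in these two states. The Hillery-Zubairy inequality gives
\begin{align}
\abs{m_q'}\le\sqrt{\nu_1'\nu_q'}\le\sqrt{\nu_1\nu_q}/w .
\end{align}
If $w=1$, then $m_q=m_q'$. Otherwise, we apply $\expval{O^\dagger O}\ge\abs{\expval{O}}^2$ to $O=b_1b_q-m_q$ in each component,
\begin{align}
\sigma_q^2&\ge w\abs{m_q'-m_q}^2+(1-w)\abs{m_q''-m_q}^2\nonumber\\
&=\frac{w}{1-w}\abs{m_q'-m_q}^2 .
\end{align}
In both cases $\abs{m_q}\le\abs{m_q'}+\sqrt{M-2}\,\sigma_q$. A state is therefore GME if, for every harmonic,
\begin{align}
\label{eq:witness}
\abs{m_q}>(M-1)\sqrt{\nu_1\nu_q}+\sqrt{M-2}\,\sigma_q .
\end{align}

This test involves only $M-1$ pairs of modes. All moments in it are normally ordered. Losses with transmissivities $\tau_q>0$ thus multiply both sides by $\sqrt{\tau_1\tau_q}$, once $\beta_q$ is replaced by $\sqrt{\tau_q}\beta_q$. The inequality survives any such loss.

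It also implies quadrature squeezing. Take $Z_\theta=xe^{i\theta}b_1+ye^{-i\theta}b_q+\text{h.c.}$ The average of $\expval{:\!Z_\theta^2\!:}$ over $\theta$ is $2\abs{x}^2\nu_1+2\abs{y}^2\nu_q+4\operatorname{Re}(xy\,m_q)$. This is negative for suitable $x,y$ when $\abs{m_q}^2>\nu_1\nu_q$, so some $Z_\theta$ has less than vacuum noise.

We now evaluate \eqref{eq:witness} for the Hamiltonian \eqref{eq:H}. The harmonic amplitudes are of order $Ng$ and can be very large, so we cannot expand in them. Instead, we remove the mean fields self-consistently and expand in $\lambda=Ng^2$, which measures the optical thickness of the target. Section~B shows that this expansion converges uniformly in $N$ and gives
\begin{align}
\label{eq:moments}
m_q&=-\lambda T_q+O(\lambda^{3/2}),\nonumber\\
\sqrt{\nu_1\nu_q}&=\lambda\sqrt{S_1S_q}+O(\lambda^{3/2}),\\
\sigma_q&\le\lambda\sqrt{2S_1S_q}+O(\lambda^{3/2}+\lambda N^{-1/2}).\nonumber
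\end{align}
Inserting this into \eqref{eq:witness} gives a criterion that involves one semi-classically driven atom.

\textbf{Result 5.} \emph{Suppose that $M-1$ harmonics satisfy}
\begin{align}
\label{eq:criterion}
\abs{T_q}>\left(M-1+\sqrt{2M-4}\right)\sqrt{S_1S_q}.
\end{align}
\emph{Then there are $N_0$ and $\lambda_0>0$ such that, for all $N\ge N_0$ and $0<Ng^2\le\lambda_0$, these harmonics and the fundamental are GME and quadrature squeezed. The atoms and all other modes are traced out, and both properties survive any loss with nonzero transmissivities.}

At fixed $\lambda$, the margin in \eqref{eq:witness} does not shrink as $N\to\infty$, while the harmonic photon numbers grow in proportion to $N$. It remains to show that \eqref{eq:criterion} can be met.

At low frequency, the atom follows its instantaneous ground state. Section~C shows that $S_q=O(1)$, while $T_q=-(i/\omega)\,\partial J_q/\partial F^*+O(1)$, where $J_q(F)$ is the adiabatic harmonic amplitude. This amplitude is bounded. If it did not depend on $F^*$, Liouville's theorem would make it constant, which it is not for odd $q$.

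In weak fields, Sec.~D shows that $T_q$ is of order $\abs{F}^{q+1}$, while $\sqrt{S_1S_q}=O(\abs{F}^{q+3})$. We thus obtain two regimes.

\textbf{Result 6.} \emph{Criterion \eqref{eq:criterion} holds for any finite set of harmonics in each of the following cases.}

\emph{(a) The atom has finitely many levels, $d$ is not a multiple of the identity, and $H_A-Ed$ has a nondegenerate ground state for all real $E$. The envelope is $f(t)=\varphi(\omega t)$, with $\varphi\ge0$ smooth, nonzero and compactly supported. The harmonics are odd, $F$ is any amplitude outside a set of measure zero, and $\omega$ is sufficiently small.}

\emph{(b) The atom has a nondegenerate ground state below a gap $\Delta$, and may have a continuum. The envelope is a Schwartz function with spectrum in $[-\gamma,\gamma]$, where $\omega+\gamma<\Delta$ and $(q+4)\gamma<\omega$ for each harmonic. The coefficient $\zeta_q$ of $F^{q+1}F^*$ in $\bar d_q$ is nonzero, and $\abs{F}>0$ is sufficiently small.}

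Case (a) is non-perturbative in the driving field, and includes the driven two-level atom. Case (b) includes harmonics above the ionization threshold. In both cases $T_q$ is real analytic in $F$ and not identically zero, so it is nonzero for almost every $F$. Result 4 then applies at almost every field strength, including those at which the atom is strongly ionized.

\emph{Conclusions.} --
We have proven that HHG driven by a coherent state generates genuine multipartite entanglement. Without depletion, this follows from energy conservation and has no exceptions. With depletion, it holds for the conditioned state under a non-vanishing condition on the response of the medium. Without conditioning, it holds in thin targets when pair emission exceeds incoherent emission as in \eqref{eq:criterion}, and the witness \eqref{eq:witness} detects it at any level of loss.

These results have limits. Results 1, 2 and 4 give no lower bound on the amount of entanglement. Result 5 needs a bounded dipole and a thin target, and $\lambda_0$ and $N_0$ depend on the atom, the pulse and the modes. We have not shown that \eqref{eq:criterion} holds for plateau harmonics in the tunneling regime. This can now be decided from the semi-classical dynamics of a single atom.

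\section*{Supplementary Material}

\subsection*{A. Result 1 for pulses}

Let the field have a continuum of frequencies, and let $\mathcal{E}$ now be its energy. The input is coherent, with spectral amplitude $\alpha(\Omega)$ supported in $0<\Omega\le\Omega_+$ and $I=\int\abs{\alpha}^2d\Omega<\infty$. We show that, without depletion, any set $B$ of modes above $\Omega_+$ is either empty of photons or entangled with the rest. The driving band and any populated bands above it are then GME. The argument adapts the usual proof of Raikov's theorem \cite{raikov}.

Since $K$ is a contraction, $P=1$ implies $K^\dagger K\ket{\alpha}=\ket{\alpha}$. The energy distribution is thus unchanged, and
\begin{align}
L(s)=\expval{e^{s\mathcal{E}}}=\exp\int d\Omega\,\abs{\alpha}^2(e^{s\Omega}-1).
\end{align}
For a product state, $L=L_AL_B$. Both factors are entire because $0\le\mathcal{E}_A,\mathcal{E}_B\le\mathcal{E}$, and they have no zeros because $L$ has none. Their vacuum probabilities satisfy $p_Ap_B=e^{-I}$. Let $h=\ln(L_B/p_B)$ be the entire branch that is real on the real axis, and write $x=\operatorname{Re}s$.

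From $\abs{L_B(s)}\le L_B(x)$ and $L_A(x)\ge p_A$ we get
\begin{align}
\label{eq:upper}
\operatorname{Re}h(s)\le I\max(1,e^{\Omega_+x}).
\end{align}
Any nonzero value of $\mathcal{E}_B$ exceeds $\Omega_+$. By dominated convergence, $L_B/p_B-1=o(e^{\Omega_+x})$ as $x\to-\infty$, uniformly in $\operatorname{Im}s$. Hence $h=o(e^{\Omega_+x})$, and $\abs{h}\le1$ on some half-plane $x\le x_0$.

For $x>x_0$, set $r=x-x_0$. The Borel-Carath\'eodory inequality on the disk of radius $r+1$ around $x_0+i\operatorname{Im}s$ gives
\begin{align}
\abs{h(s)}\le2r\max_{\rm disk}\operatorname{Re}h+2r+1 .
\end{align}
With \eqref{eq:upper}, the entire function $h(s)e^{-\Omega_+s}$ is $O(1+\abs{s})$ in the whole plane. It is therefore a polynomial, and it tends to zero as $s\to-\infty$. So $h=0$, and $p_B=L_B(0)=1$.

\subsection*{B. Expansion uniform in the atom number}

We use the standard separation into mean fields and fluctuations \cite{hepp}. Let $\tilde d(t)$ be the dipole of one atom driven by $E_{cl}+E_r$, where
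\begin{align}
E_r=g\sum_q(u_q\chi_q^*+\text{c.c.}),\qquad \dot\chi_q=igNu_q\expval{\tilde d},
\end{align}
and $\chi_q(-\infty)=0$. The equations for $g\chi_q$ depend on $g$ and $N$ only through $\lambda$. The mean dipole is bounded by $\norm{d}$ and is Lipschitz in the $L^1$ norm of the field. For small $\lambda$, the contraction principle therefore gives a unique solution. It has $\int\abs{E_r}dt=O(\lambda)$, so $\tilde d(t)=d(t)+O(\lambda)$ in norm, uniformly in $t$.

We pass to the frame of this atomic evolution and displace each mode by $\chi_q(t)$. Up to a c-number, the Hamiltonian becomes exactly
\begin{align}
\tilde H=-\sqrt{\lambda}\,X(t)e(t),\qquad X=\frac{1}{\sqrt N}\sum_j\delta\tilde d_j(t).
\end{align}
In this frame, $a_q$ represents $b_q$ with $\beta_q=\alpha\delta_{q1}+\chi_q(\infty)$. The initial state is $\ket{\Psi^{(0)}}=\ket{g}^{\otimes N}\ket{0}$.

Let $Q=1-\dyad{g}$ and $\ket{\phi}=\delta\tilde d\ket{g}$, so that
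\begin{align}
\delta\tilde d=\ketbra{g}{\phi}+\ketbra{\phi}{g}+Q\,\delta\tilde d\,Q .
\end{align}
Consider a unit vector $\psi$ with at most $k$ excited atoms and at most $k$ photons. The first term contributes to $\norm{X\psi}$ at most $\norm{d}N^{-1/2}\sum_j\norm{Q_j\psi}\le\norm{d}\sqrt{k}$, by the Cauchy-Schwarz inequality. The second term is its adjoint and contributes at most $\norm{d}\sqrt{k+1}$. The third contributes at most $2\norm{d}\min(k,N)/\sqrt N\le2\norm{d}\sqrt k$. Also, $\norm{e\psi}\le2\abs{u}\sqrt{k+1}$ with $\abs{u}^2=\sum_q\abs{u_q}^2$. Together,
\begin{align}
\norm{Xe\,\psi}\le8\norm{d}\abs{u(t)}(k+1).
\end{align}

Each application of $Xe$ raises $k$ by at most one. In the Dyson series $\ket{\Psi}=\sum_n\lambda^{n/2}\ket{\Psi^{(n)}}$, the product of the factors $k+1$ thus cancels the $1/n!$ from time ordering, and
\begin{align}
\norm{\Psi^{(n)}}\le\Big(8\norm{d}\int\abs{u}dt\Big)^n .
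\end{align}
Applying $a_q$ or $a_1a_q$ multiplies this bound by at most $n$. For small $\lambda$, all these series converge with remainders independent of $N$. In their leading terms, we may replace $\tilde d$ by $d$.

The first order gives
\begin{align}
a_q\ket{\Psi}=i\sqrt{\lambda/N}\sum_j\mathcal{D}_{q,j}\ket{\Psi^{(0)}}+O(\lambda),
\end{align}
whose norm is $\sqrt{\lambda S_q}+O(\lambda)$. The second order gives
\begin{align}
a_1a_q\ket{\Psi}=&-\lambda\iint u_q(t)u_1(t')\,\mathcal{T}X(t)X(t')\ket{\Psi^{(0)}}\nonumber\\
&+O(\lambda^{3/2}).
\end{align}
In the integral, the terms with both dipoles on the same atom give $T_q\ket{\Psi^{(0)}}$, plus an orthogonal vector of norm $O(N^{-1/2})$. The other terms give $N^{-1}\sum_{j\ne l}\mathcal{D}_{q,j}\mathcal{D}_{1,l}\ket{\Psi^{(0)}}$. This vector is orthogonal to $\ket{\Psi^{(0)}}$ and has squared norm
\begin{align}
(1-1/N)\left(S_1S_q+\abs{\expval{\mathcal{D}_1^\dagger\mathcal{D}_q}}^2\right)\le2S_1S_q .
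\end{align}
Since $\sigma_q=\norm{(a_1a_q-m_q)\Psi}$, this proves \eqref{eq:moments}.

\subsection*{C. Low-frequency regime}

Let $\epsilon$ and $\Pi$ be the ground state energy and projector of $H=H_A-E_{cl}(t)d$. Let $\mathcal{G}=(H-\epsilon)^{-1}(1-\Pi)$ be the reduced resolvent. The static dipole $\mu(E)=\Tr(\Pi d)$ is real analytic and bounded, with $\mu'=2\Tr(\Pi d\mathcal{G}d)$. By the adiabatic theorem for a smooth gapped Hamiltonian \cite{kato}, $\ket{\psi}=U_{sc}\ket{g}$ satisfies $(1-\Pi)\ket{\psi}=O(\omega)$ throughout the pulse, whose length is $O(1/\omega)$.

The operator $Y=-i\mathcal{G}d\,\Pi$ obeys $i[H,Y]=(1-\Pi)d\,\Pi$ and $\dot Y=O(\omega)$. For the bounded vector $\ket{y}=U_{sc}^\dagger Y\ket{\psi}$, it follows that
\begin{align}
\delta d(t)\ket{g}=\partial_t\ket{y}+O(\omega).
\end{align}
For $u=u_q$ or $u_q^*$ we have $\dot u=O(\omega)$. Integration by parts gives
\begin{align}
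\label{eq:parts}
\int_{-\infty}^tdt'\,u\,\delta d\ket{g}=u(t)\ket{y(t)}+\ket{r(t)},
\end{align}
where $r=0$ before the pulse and $\dot r=O(\omega)$. All these integrals are therefore $O(1)$, and so $S_q=O(1)$.

Splitting the time-ordered integral gives
\begin{align}
T_q=\int dt\,u_q\bra{g}\delta d(t)\int_{-\infty}^tdt'\,u_1\,\delta d(t')\ket{g}+(1\leftrightarrow q),
\end{align}
into which we insert \eqref{eq:parts}. After another integration by parts, the term with $r$ becomes $\int\braket{v}{\dot r}dt$, where $\ket{v(t)}=\int_t^\infty u_q^*\,\delta d\ket{g}dt'=O(1)$. This term is $O(1)$. In the other term, $\bra{g}\delta d\ket{y}=-i\mu'/2+O(\omega)$. Adding the two orderings,
\begin{align}
T_q&=-i\int dt\,u_qu_1\,\mu'(E_{cl})+O(1)\nonumber\\
&=-\frac{i}{\omega}\frac{\partial J_q}{\partial F^*}+O(1).
\end{align}
Here, for $F=\abs{F}e^{i\theta}$,
\begin{align}
J_q=-i\sqrt q\int dx\,\varphi(x)e^{iqx}\mu\big(2\abs{F}\varphi(x)\sin(x-\theta)\big).
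\end{align}

The function $J_q$ is independent of $\omega$, bounded, and real analytic in $F$. By the variational principle, $\mu(E)$ tends to the largest and smallest eigenvalues $d_\pm$ of $d$ as $E\to\pm\infty$. For odd $q$ and $\abs{F}\to\infty$, the coefficient of $e^{iq\theta}$ in $J_q$ therefore tends to
\begin{align}
\frac{d_+-d_-}{\pi\sqrt q}\int\varphi\,dx\neq0 .
\end{align}
So $J_q$ is not constant, and by Liouville's theorem it is not holomorphic. The real analytic function $\partial J_q/\partial F^*$ then vanishes only on a set of measure zero. Outside these finitely many sets, every $\abs{T_q}$ diverges as $\omega\to0$ while $S_1S_q$ stays bounded. This proves Result 6(a).

\subsection*{D. Multiphoton regime}

We set the ground state energy to zero and work in the interaction picture of $H_A$. The operator $\int u_q\,d(t)\,dt$ has a norm-convergent expansion in $F$ and $F^*$. Its coefficient $O_{jk}$ of $F^jF^{*k}$ is a sum of time-ordered integrals of nested commutators of free dipoles. Each is weighted by $u_q$, by $j$ factors $u_1^*$ and by $k$ factors $u_1$.

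Conjugating $O_{jk}$ with $e^{iH_At}$ is equivalent to shifting all these weights in time by $t$. Each weight has its spectrum within $\gamma$ of its carrier frequency. Hence $O_{jk}\ket{g}$ contains only energies $W$ with
\begin{align}
\label{eq:selection}
\abs{W-(j-k-q)\omega}\le(j+k+1)\gamma .
\end{align}

The vector $\mathcal{D}_q\ket{g}$ is the excited part of $\sum_{jk}F^jF^{*k}O_{jk}\ket{g}$. For $j+k\le q$, Eq.~\eqref{eq:selection} gives $W\le(q+1)\gamma<\Delta$, so these terms have no excited part. Thus $\sqrt{S_q}=O(\abs{F}^{q+1})$, and in particular $\sqrt{S_1}=O(\abs{F}^2)$. In the same way, the zeroth order of $\mathcal{D}_1^\dagger\ket{g}$ would have $W\le\omega+\gamma<\Delta$, so $\mathcal{D}_1^\dagger\ket{g}=O(\abs{F})$. It follows that $\expval{\mathcal{D}_1\mathcal{D}_q}=O(\abs{F}^{q+2})$.

The mean amplitude $\bar d_q$ is the part with $W=0$. For $j+k\le q+3$, Eq.~\eqref{eq:selection} and $(q+4)\gamma<\omega$ force $j=k+q$. Up to this order, $\bar d_q$ contains only the monomials $F^q$ and $F^{q+1}F^*$. Equation~\eqref{eq:kubo} then gives
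\begin{align}
T_q=-i\zeta_qF^{q+1}+O(\abs{F}^{q+2}).
\end{align}
Since $\sqrt{S_1S_q}=O(\abs{F}^{q+3})$, this proves Result 6(b).

\end{document}
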